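\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Sharp resolvent conditions for similarity]{Sharp resolvent
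  conditions for similarity to a normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A theorem of Dritschel, Est\'evez and Yakubovich states that a
  Hilbert space operator with spectrum on a $C^{1+\alpha}$ Jordan curve
  is similar to a normal operator if its resolvent is bounded by $1/d$
  outside the curve and by $C/d$ inside, $d$ being the distance to the
  curve.  We extend this to Dini-smooth curves, and to the boundary of
  any compact set satisfying a one-sided Dini condition.  At the same
  time we replace $1/d$ by $(1+\eps(d))/d$, where
  $\int_0^1\sqrt{\eps(t)}\,dt/t<\infty$.  Examples show that both Dini
  conditions are sharp, and that among polygons the theorem holds for
  the convex ones only.  For the disk, the exterior estimate alone
  implies similarity to a contraction, which answers a question of
  Chalmoukis, Tsikalas and Yakubovich.
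\end{abstract}

\maketitle

\section{Introduction}

A normal operator $T$ with spectrum on a curve $\Gamma$ satisfies
$\|(T-\lambda)^{-1}\|\le\dist(\lambda,\Gamma)^{-1}$.  That this estimate
forces normality was shown by Nieminen~\cite{Nieminen} for the line, by
Donoghue~\cite{Donoghue} for the circle and by Stampfli~\cite{Stampfli}
for sufficiently smooth curves.  Once a constant $C>1$ is allowed on the
right, $T$ may fail even to be similar to a normal operator;
see~\cite{Markus,BenamaraNikolski,NikolskiTreil}.  In answer to a
question from~\cite{Stampfli3}, Dritschel, Est\'evez and
Yakubovich~\cite{DEY} obtained the following intermediate result.  Here
$\B(H)$ stands for the algebra of bounded operators on a complex Hilbert
space $H$.

\begin{theoremA}
  Let $\Omega$ be the domain bounded by a Jordan curve $\Gamma$ of class
  $C^{1+\alpha}$, and let $T\in\B(H)$ have spectrum in $\Gamma$.  If
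  $\|(T-\lambda)^{-1}\|\le\dist(\lambda,\Gamma)^{-1}$ for all
  $\lambda\notin\overline\Omega$ near $\Gamma$, and
  $\|(T-\lambda)^{-1}\|\le C\dist(\lambda,\Gamma)^{-1}$ for
  $\lambda\in\Omega$, then $T$ is similar to a normal operator.
\end{theoremA}

The interior estimate is necessary for the conclusion.  Our purpose is to
find how far the other two hypotheses, the smoothness of $\Gamma$ and the
exact constant $1$, can be relaxed.

By a \emph{Dini function} we mean a nondecreasing function
$\omega:(0,\infty)\to[0,\infty)$ with $\int_0^1\omega(t)\,dt/t<\infty$.
A curve is of class $C^{1,\omega}$ if it has a $C^1$ parametrization
whose derivative does not vanish and has modulus of continuity
$O(\omega)$.  It is \emph{Dini-smooth} if this holds for some Dini
function.  In fact we need only a one-sided condition.

\begin{definition}
  Let $F\subset\C$ be compact.  A number $\nu$ with $|\nu|=1$ is a
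  \emph{normal} to $F$ at $\zeta\in F$ if $\dist(\zeta+t\nu,F)=t$ for
  some $t>0$.  The set $F$ is \emph{Dini convex} if there is a Dini
  function $\omega$ such that, whenever $\nu$ is a normal at $\zeta$,
  \begin{equation}
    \label{eq:convex}
    \Re\big(\overline\nu(z-\zeta)\big)\le|z-\zeta|\,\omega(|z-\zeta|),
    \qquad z\in F\setminus\{\zeta\}.
  \end{equation}
\end{definition}

Compact convex sets are Dini convex, and so are the closures of bounded
domains whose boundary consists of finitely many disjoint Dini-smooth
Jordan curves.  Our main result is as follows.

\begin{theorem}
  \label{main}
  Let $F$ be a Dini convex compact set and $T\in\B(H)$ an operator with
  $\sigma(T)\subset\partial F$.  Let $\sqrt\eps$ be a Dini function.
  Suppose that for some $d_0>0$,
  \begin{equation}
    \label{eq:ext}
    \|(T-\lambda)^{-1}\|\le
    \frac{1+\eps(\dist(\lambda,F))}{\dist(\lambda,F)},\qquad
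    0<\dist(\lambda,F)<d_0,
  \end{equation}
  and that for some $C$,
  \begin{equation}
    \label{eq:int}
    \|(T-\lambda)^{-1}\|\le\frac{C}{\dist(\lambda,\partial F)},\qquad
    \lambda\in F\setminus\partial F.
  \end{equation}
  Then $T$ is similar to a normal operator.
\end{theorem}

Thus Theorem~A holds for every Dini-smooth curve and every convex curve,
and its constant $1$ need only be attained in the limit.  For a
Dini-smooth curve the two sides may be interchanged; see the Remark
closing Section~\ref{sec-proof}.  The next theorem shows that the
hypotheses cannot be weakened.

\begin{theorem}
  \label{sharp}
  \begin{enumerate}[\upshape(a)]
  \item Let $\eps\ge0$ be nondecreasing, with
    $\int_0^1\sqrt{\eps(t)}\,dt/t=\infty$.  There is an operator with
    spectrum in $\T$ that satisfies \eqref{eq:ext} and \eqref{eq:int} for
    $F=\overline\D$ and is not power bounded.
  \item Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $\omega(0+)=0$
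    and $t^{-1/4}\omega(t)$ nonincreasing.  Suppose that
    $\int_0^1\omega(t)\,dt/t=\infty$.  There are a Jordan curve $\Gamma$
    of class $C^{1,\omega}$ and an operator $T$ with
    $\sigma(T)\subset\Gamma$, not similar to a normal operator, such that
    $\|(T-\lambda)^{-1}\|\le\dist(\lambda,\Gamma)^{-1}$ near $\Gamma$ on
    both sides.
  \item Let $\Omega$ be a Jordan domain whose exterior coincides, near
    some boundary point, with a sector of angle less than $\pi$ with
    vertex at that point.  There is an operator with spectrum in
    $\partial\Omega$ that satisfies \eqref{eq:ext} with $\eps=0$ and
    \eqref{eq:int} for $F=\overline\Omega$, and is not similar to a
    normal operator.
  \end{enumerate}
\end{theorem}

Part (b) applies, for instance, to $\omega(t)=1/\log(e^4/t)$.  In
particular, Theorem~A is false for $C^1$ curves.  The two theorems
combine into the following statement.

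\begin{corollary}
  Let $\eps\ge0$ be nondecreasing, and let $\omega$ satisfy the
  conditions in the first sentence of Theorem~\ref{sharp}\textup{(b)}.
  Theorem~A, with the exterior estimate replaced by \eqref{eq:ext}, is
  true for all Jordan curves of class $C^{1,\omega}$ if and only if
  \begin{equation*}
    \int_0^1\frac{\omega(t)+\sqrt{\eps(t)}}{t}\,dt<\infty.
  \end{equation*}
  Theorem~A is true for a given polygon if and only if the polygon is
  convex.
\end{corollary}

For the unit disk, condition \eqref{eq:ext} was studied by Chalmoukis,
Tsikalas and Yakubovich~\cite{CTY}.  When $\eps=0$ it makes $T$ a
$\rho$-contraction, so that $T$ is similar to a contraction.  They showed
that this conclusion fails for $\eps(t)\asymp(\log 1/t)^{-1/2}$.  They
also proved it for suitable positive $\eps$ when $\sigma(T)$ meets $\T$
in a single point and the growth of the resolvent along $\T$ is
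controlled.  They left open whether some positive $\eps$ works for all
operators.  We find all nondecreasing functions that do.

\begin{theorem}
  \label{contraction}
  Let $\sqrt\eps$ be a Dini function.  If
  $\sigma(T)\subset\overline\D$ and $T$ satisfies \eqref{eq:ext} for
  $F=\overline\D$, then $T$ is similar to a contraction.
\end{theorem}

By Theorem~\ref{sharp}(a), the condition on $\eps$ is necessary even for
power boundedness.  For $\eps(t)\asymp(\log1/t)^{-p}$ it reads $p>2$.

The argument in~\cite{DEY} transfers the problem to the circle, where a
criterion of Van~Casteren~\cite{VC80} applies.  It depends on a theorem
from~\cite{DEYtests} on complete $K$-spectral sets, which extends work of
Putinar and Sandberg~\cite{PutinarSandberg} and requires an exterior disk
of fixed radius at every boundary point.  A $C^{1+\alpha}$ curve need not
have such disks, as the graph of $|x|^{1+\alpha}$ shows, so that argument
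appears to cover only the curves that do.  The proof given here does not
use it, and therefore also supplies the remaining cases of Theorem~A.
Among later papers, \cite{BelloYakubovich} compares the resolvent growth
of $T$ and of $f(T)$, and \cite{PutinarTsikalas} obtains explicit complete
spectral constants for domains with real-analytic boundary.  We know of
no earlier improvement of Theorem~A.

Section~\ref{sec-sets} collects the geometric facts we need and turns
\eqref{eq:ext} into an inequality for quadratic forms.
Section~\ref{sec-mean} derives from it mean-square resolvent estimates of
the kind considered by Van~Casteren~\cite{VC83} and Naboko~\cite{Naboko}.
Theorem~\ref{main} is proved in Section~\ref{sec-proof} and
Theorem~\ref{contraction} in Section~\ref{sec-contraction}.  The examples
that prove Theorem~\ref{sharp} occupy Section~\ref{sec-examples}, which
ends with some comments.

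\section{Dini convex sets}
\label{sec-sets}

Condition \eqref{eq:convex} is a quantitative form of the subsmoothness
of Aussel, Daniilidis and Thibault~\cite{ADT}; see also~\cite{NNV}.
Convex sets satisfy it with $\omega=0$.  If $F$ is the closure of a domain
bounded by finitely many disjoint Dini-smooth Jordan curves, then any
normal at $\zeta$ is the outer unit normal.  In coordinates with origin
$\zeta$ and vertical direction $\nu$, the part of $F$ within distance
$r_0$ of $\zeta$ lies below the graph of $|x|\omega_0(|x|)$, where $r_0$
and the Dini function $\omega_0$ do not depend on $\zeta$.  So
\eqref{eq:convex} holds with $\omega=\omega_0+\one_{[r_0,\infty)}$.

Fix a Dini convex set $F$.  We write $B(z,r)$ for an open disk and $|X|$
for the area of $X$, and put
\begin{gather*}
  d(\lambda)=\dist(\lambda,F),\qquad
  \delta(\lambda)=\dist(\lambda,\partial F),\\
  A_t=\{\lambda:t<d(\lambda)\le2t\},\qquad
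  R(\lambda)=(\lambda-T)^{-1}.
\end{gather*}
The letter $C$ denotes constants that do not depend on the points,
scales and vectors involved.

\begin{lemma}
  \label{geometry}
  There is $t_0\in(0,1]$, depending only on $\omega$, such that the
  following hold.
  \begin{enumerate}[\upshape(a)]
  \item If $\nu$ is a normal at $\zeta$ and $t>0$, then
    $d(\zeta+t\nu)^2\ge(1-\omega(2t)^2)t^2$.
  \item If $0<r\le t_0$ and $\delta(z)\le2r$, then $A_r\cap B(z,4r)$
    contains a disk of radius $r/4$.  In particular, $|\partial F|=0$.
  \item If $J\ge1$ is an integer and $\tau=2^Jt\le t_0$, then
    $|A_t\cap B(\mu,4\tau)|\le C\tau^2/J$ for all $\mu\in\C$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $z\in F$ and $\rho=|z-\zeta|$.  If $\rho>2t$, then
  $|\zeta+t\nu-z|>t$.  Otherwise \eqref{eq:convex} gives
  \begin{equation*}
    |\zeta+t\nu-z|^2\ge t^2-2t\rho\,\omega(2t)+\rho^2
    \ge(1-\omega(2t)^2)t^2.
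  \end{equation*}

  (b) Choose $t_0$ with $\omega(3t_0)\le2/5$.  Take $\zeta_0\in\partial F$
  with $|z-\zeta_0|\le2r$, a point $\lambda\notin F$ with
  $|\lambda-\zeta_0|<r/8$, and a point $\zeta\in F$ nearest to $\lambda$.
  Then $|\zeta-\zeta_0|<r/4$, and $\nu=(\lambda-\zeta)/|\lambda-\zeta|$ is
  a normal at $\zeta$.  By (a), the point $\mu=\zeta+\frac32r\nu$
  satisfies $1.35\,r\le d(\mu)\le1.5\,r$.  Hence $B(\mu,r/4)$ is the
  required disk.  It follows that $\partial F$ has no points of Lebesgue
  density.

  (c) Let $r=2^jt$ with $1\le j\le J$.  By (b),
  $|A_r\cap B(z,4r)|\ge\pi r^2/16$ for $z\in A_t$.  Integrating over
  $z\in A_t\cap B(\mu,4\tau)$ and applying Fubini's theorem, we get
  \begin{equation*}
    |A_t\cap B(\mu,4\tau)|\le256\,|A_r\cap B(\mu,8\tau)|.
  \end{equation*}
  Now sum over $j$, using that the sets $A_r$ are disjoint.
\end{proof}

The next lemma merges $\omega$ and $\eps$ into one function, and accounts
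for the square root.  Expanding the resolvent inequality at the center of
a tangent disk is a familiar step; compare~\cite{Donoghue,DEYtests,CTY}.

\begin{lemma}
  \label{quadratic}
  Let $\sqrt\eps$ be a Dini function, and let $T$ satisfy
  $\sigma(T)\subset F$ and \eqref{eq:ext}.  After $t_0$ is decreased,
  there is a Dini function $\theta$ with $\theta(s)\ge\sqrt s$ such that
  \begin{equation}
    \label{eq:quad}
    2\Re\big(\overline\nu\langle(T-\zeta)v,v\rangle\big)\le
    \theta(s)\big(s\|v\|^2+s^{-1}\|(T-\zeta)v\|^2\big)
  \end{equation}
  whenever $\nu$ is a normal at $\zeta$, $0<s\le t_0$ and $v\in H$.  Both
  $\theta$ and $t_0$ depend only on $\omega$, $\eps$ and $d_0$.
\end{lemma}

\begin{proof}
  The function $\beta(t)=\omega(2t)+\sqrt{2\eps(t)}+t$ is a Dini function,
  and so is $\theta(s)=\beta(\sqrt s)$.  For small $D>0$, \eqref{eq:ext}
  and Lemma~\ref{geometry}(a) give
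  \begin{equation*}
    \|(T-\zeta-D\nu)v\|^2\ge
    \frac{1-\omega(2D)^2}{(1+\eps(D))^2}\,D^2\|v\|^2
    \ge(1-\beta(D)^2)D^2\|v\|^2.
  \end{equation*}
  After expanding the left side, this becomes
  \begin{equation*}
    2\Re\big(\overline\nu\langle(T-\zeta)v,v\rangle\big)\le
    D\beta(D)^2\|v\|^2+D^{-1}\|(T-\zeta)v\|^2.
  \end{equation*}
  Take $D=s/\theta(s)$.  Then $D\le\sqrt s$, so $\beta(D)\le\theta(s)$,
  and \eqref{eq:quad} follows.
\end{proof}

\section{Mean-square estimates outside $F$}
\label{sec-mean}

Only the exterior estimate is used in this section.

\begin{theorem}
  \label{mean}
  Under the hypotheses of Lemma~\ref{quadratic},
  \begin{equation*}
    \iint_{A_t}\big(\|R(\lambda)x\|^2+\|R(\lambda)^*x\|^2\big)\,dA(\lambda)
    \le C\|x\|^2,\qquad x\in H,\ 0<t\le t_0.
  \end{equation*}
\end{theorem}

The hypotheses are preserved when $T$ is replaced by $T^*$ and $F$ by its
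complex conjugate, so it is enough to treat the first term.  Fix $x$ and
put
\begin{equation*}
  u(\lambda)=\|R(\lambda)x\|^2,\qquad M(t)=\iint_{A_t}u\,dA.
\end{equation*}
Since $R'=-R^2$, the Laplacian of $u$ is $\Delta u=4\|R(\lambda)^2x\|^2$.
We will use that $\|R(\lambda)\|\le C/d(\lambda)$ for all
$\lambda\notin F$, and the following consequence of the resolvent
identity:
\begin{equation}
  \label{eq:harnack}
  \|R(\lambda)y\|\le\big(1+|\lambda-\mu|\,\|R(\lambda)\|\big)\|R(\mu)y\|,
  \qquad y\in H.
\end{equation}
The first lemma bounds $\Delta u$ by $u$, with a gain of the factor
$\theta$.  The second goes in the opposite direction.

\begin{lemma}
  \label{laplacian}
  For $0<t\le t_0/2$,
  \begin{equation*}
    t^2\iint_{A_t}\Delta u\,dA\le
    C\iint_{\{t/2<d\le t_0\}}\theta(d)\,u\,dA+C\|x\|^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  The Lipschitz function $d$ is differentiable almost everywhere.  Let
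  $\lambda$ be a point of differentiability with $0<d=d(\lambda)\le t_0$,
  and let $\zeta\in F$ be nearest to $\lambda$.  Then $\nabla d(\lambda)$
  is the normal $\nu=(\lambda-\zeta)/d$.  Put $y=R(\lambda)x$ and
  $v=R(\lambda)y$.  We have $(T-\zeta)v=d\nu v-y$ and
  $\nabla d\cdot\nabla u=-2\Re(\nu\langle v,y\rangle)$.  Therefore
  \begin{equation*}
    2\Re\big(\overline\nu\langle(T-\zeta)v,v\rangle\big)
    =\tfrac12\,d\,\Delta u+\nabla d\cdot\nabla u.
  \end{equation*}
  Since $d\|v\|\le C\|y\|$, inequality \eqref{eq:quad} with $s=d$ gives
  \begin{equation}
    \label{eq:differential}
    d\,\Delta u+2\nabla d\cdot\nabla u\le C\theta(d)\,u/d
    \qquad\text{a.e.\ on }\{0<d\le t_0\}.
  \end{equation}

  Fix $\eta\in C_c^\infty(\C)$ with $\eta\ge0$ and $\eta=1$ on
  $\{d\le t_0\}$.  Put $s=t/2$ and $\phi=\max(d-s,0)$.  The vector field
  $\eta\phi^2\nabla u$ is Lipschitz and has compact support in
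  $\C\setminus F$, so its divergence has integral zero.  As
  $\phi^2=\phi d-s\phi$, this says that
  \begin{equation*}
    s\iint\eta\phi\,\Delta u\,dA=
    \iint\eta\phi\,(d\,\Delta u+2\nabla d\cdot\nabla u)\,dA
    +\iint\phi^2\,\nabla\eta\cdot\nabla u\,dA.
  \end{equation*}
  The left side is at least $\frac14t^2\iint_{A_t}\Delta u\,dA$.  On the
  right, the region $\{d>t_0\}$ contributes at most $C\|x\|^2$.  On the
  remaining region use \eqref{eq:differential} and $\phi\le d$.
\end{proof}

\begin{lemma}
  \label{hardy}
  We have $M(t/2)\le CM(t)$ for $t\le t_0$.  Moreover, there is an integer
  $J\ge1$ such that
  \begin{equation*}
    M(t)\le\tfrac12M(2^Jt)+Ct^2\iint_{A_t}\Delta u\,dA,\qquad
    0<2^Jt\le t_0.
  \end{equation*}
\end{lemma}

\begin{proof}
  If $\lambda\in A_{t/2}$ and $\mu\in A_t\cap B(\lambda,4t)$, then
  $u(\lambda)\le Cu(\mu)$ by \eqref{eq:harnack}.  Average over $\mu$, using
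  Lemma~\ref{geometry}(b), and integrate over $\lambda$.  This proves the
  first assertion.

  Now let $\tau=2^Jt\le t_0$, $\lambda\in A_t$ and
  $\mu\in A_\tau\cap B(\lambda,4\tau)$.  Then
  \begin{equation*}
    R(\lambda)x=R(\mu)x+(\mu-\lambda)R(\mu)R(\lambda)x.
  \end{equation*}
  By \eqref{eq:harnack} with $\lambda$ and $\mu$ interchanged,
  $\|R(\mu)R(\lambda)x\|\le C\|R(\lambda)^2x\|$.  Hence
  $u(\lambda)\le2u(\mu)+C\tau^2\Delta u(\lambda)$, with $C$ independent of
  $J$.  Averaging over $\mu$ gives
  \begin{equation*}
    u(\lambda)\le\frac{32}{\pi\tau^2}\iint_{A_\tau\cap B(\lambda,4\tau)}u\,dA
    +C\tau^2\Delta u(\lambda).
  \end{equation*}
  Integrate over $\lambda\in A_t$.  By Fubini's theorem and
  Lemma~\ref{geometry}(c), the first term contributes at most
  $CM(\tau)/J$.  It remains to fix a large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
  Put $t_k=2^{-k}t_0$ and $M_k=M(t_k)$.  The two lemmas give, for $k>J$,
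  \begin{equation*}
    M_k\le\tfrac12M_{k-J}+C_1\sum_{j=1}^k\theta(t_{j-1})M_j+C_1\|x\|^2.
  \end{equation*}
  (The term with $j=k+1$ has been absorbed by means of $M_{k+1}\le CM_k$.)
  Choose $k_0>J$ with $C_1\sum_{j>k_0}\theta(t_{j-1})\le1/4$.  For
  $k\le k_0$ we have $M_k\le C\|x\|^2$ trivially.  So the finite numbers
  $M_n^*=\max_{k\le n}M_k$ satisfy $M_n^*\le\frac34M_n^*+C\|x\|^2$, and
  $M_k\le4C\|x\|^2$ for all $k$.  Each $A_t$ with $t\le t_0$ is covered by
  two of the sets $A_{t_k}$, which completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{main}}
\label{sec-proof}

We need two classical results, which we state together.

\begin{theoremB}
  Let $E\subset\C$ be compact.
  \begin{enumerate}[\upshape(a)]
  \item \textup{(Hartogs--Rosenthal; see \cite[Chapter~II]{Gamelin}.)}  If
    $|E|=0$, then the rational functions with poles off $E$ are dense in
    $C(E)$.
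  \item \textup{(See \cite[Chapter~9]{Paulsen}.)}  Every bounded unital
    homomorphism from $C(E)$ to $\B(H)$ is similar to a $*$-homomorphism.
  \end{enumerate}
\end{theoremB}

As in the criteria of~\cite{VC83,Naboko}, the point is that a difference
of two resolvents is a product, to which the Cauchy--Schwarz inequality
can be applied.  Since $\partial F$ need not be a curve, we use the
Cauchy--Green formula, as in Dynkin's calculus~\cite{Dynkin}, in place of
contour integrals.

\begin{proof}[Proof of Theorem~\ref{main}]
  By hypothesis, $\|R(\lambda)\|\le C/\delta(\lambda)$ for all
  $\lambda\notin\partial F$.  Fix $x,y\in H$ and $0<s\le t_0$.  Put
  $g(\lambda)=\langle R(\lambda)x,y\rangle$ and $N_s=\{\delta\le2s\}$.  For
  $z\in N_s$ define $p(z),q(z)\ge0$ by
  \begin{align*}
    p(z)^2&=s^{-2}\iint_{A_s\cap B(z,4s)}\|R(\mu)x\|^2\,dA(\mu),\\
    q(z)^2&=s^{-2}\iint_{A_s\cap B(z,4s)}\|R(\mu)^*y\|^2\,dA(\mu).
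  \end{align*}
  Theorem~\ref{mean} and Fubini's theorem give
  \begin{equation}
    \label{eq:pq}
    \iint_{N_s}pq\,dA\le C\|x\|\,\|y\|.
  \end{equation}
  Suppose that $\lambda\in B(z,5s)$ and $\delta(\lambda)\ge s$.  By
  \eqref{eq:harnack} and Lemma~\ref{geometry}(b),
  $\|R(\lambda)x\|\le Cp(z)$, and likewise $\|R(\lambda)^*y\|\le Cq(z)$.
  So for any two such points,
  \begin{equation}
    \label{eq:osc}
    |g(\lambda)-g(\lambda')|=
    |\lambda-\lambda'|\,|\langle R(\lambda)x,R(\lambda')^*y\rangle|
    \le Cs\,p(z)q(z).
  \end{equation}

  Next we approximate $g$ by a function that is smooth across
  $\partial F$.  Take a smooth $\phi\ge0$ that equals $1$ on $B(0,4)$ and
  has support in $B(0,5)$.  Put
  \begin{equation*}
    k(z,\mu)=\frac{\phi((\mu-z)/s)}{\iint_{A_s}\phi((\mu'-z)/s)\,dA(\mu')},
    \qquad
    \widetilde g(z)=\iint_{A_s}k(z,\mu)g(\mu)\,dA(\mu).
  \end{equation*}
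  For $z\in N_s$ the denominator is at least $\pi s^2/16$.  Hence
  $\widetilde g$ is smooth near $N_s$, and $|\dbar_zk|\le Cs^{-3}$ on
  $N_s$.  The integrals of $k(z,\cdot)$ and $\dbar_zk(z,\cdot)$ over $A_s$
  are $1$ and $0$.  So \eqref{eq:osc} implies
  \begin{equation}
    \label{eq:approx}
    |g-\widetilde g|\le Cs\,pq\quad\text{on }\{s\le\delta\le2s\},\qquad
    |\dbar\widetilde g|\le Cpq\quad\text{on }N_s.
  \end{equation}

  Let $f$ be a rational function with poles off $\partial F$, and take $s$
  so small that the poles lie off $N_s$.  The Lipschitz function
  $\chi=\min(1,\max(2-\delta/s,0))$ equals $1$ near $\sigma(T)$, is
  supported in $N_s$, and satisfies $|\dbar\chi|\le1/s$.  The Cauchy--Green
  formula and an integration by parts give
  \begin{equation*}
    \pi\langle f(T)x,y\rangle=-\iint fg\,\dbar\chi\,dA
    =-\iint f\,(g-\widetilde g)\,\dbar\chi\,dA
    +\iint f\chi\,\dbar\widetilde g\,dA.
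  \end{equation*}
  By \eqref{eq:approx} and \eqref{eq:pq}, $\|f(T)\|\le C\max_{N_s}|f|$.
  Letting $s\to0$ yields
  \begin{equation*}
    \|f(T)\|\le C\max_{\partial F}|f|.
  \end{equation*}
  Since $|\partial F|=0$, Theorem~B shows that $f\mapsto f(T)$ extends to
  $C(\partial F)$ and is similar to a $*$-homomorphism.  The latter maps
  the function $z$ to a normal operator similar to $T$.
\end{proof}

\begin{remark}
  Let $\Omega$ be bounded by a Dini-smooth Jordan curve
  $\Gamma\supset\sigma(T)$.  Suppose that the estimate with $1+\eps$ holds
  inside $\Omega$ near $\Gamma$, and the estimate with $C$ holds outside.
  Take $r>\|T\|$ with $\Gamma\subset B(0,r)$ and put
  $F=\overline{B(0,r)}\setminus\Omega$.  For $|\lambda|>r$ we have
  $\|R(\lambda)\|\le(|\lambda|-r)^{-1}$.  So Theorem~\ref{main} applies,
  and again $T$ is similar to a normal operator.
\end{remark}

\section{Similarity to a contraction}
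\label{sec-contraction}

For $T\in\B(H)$ let $K(T)$ be the supremum of $\|f(T)\|$ over all matrix
polynomials $f$, of any size, with $\|f\|_\infty=\max_\T\|f\|\le1$.
Paulsen's theorem \cite[Chapter~9]{Paulsen} says that $T$ is similar to a
contraction if and only if $K(T)<\infty$.  If $\sigma(T)\subset\D$, put
\begin{equation*}
  P_T(w)=R(w)^*(I-T^*T)R(w)
  =\sum_{n\ge0}\overline w^{\,n}T^n+\sum_{n\ge1}w^nT^{*n},\qquad w\in\T.
\end{equation*}
With $m$ the normalized Lebesgue measure on $\T$, we then have
\begin{equation}
  \label{eq:poisson}
  f(T)=\int_\T P_T(w)\otimes f(w)\,dm(w),
\end{equation}
so that $1\le K(T)<\infty$.  All constants in the next two lemmas are
absolute.

\begin{lemma}
  \label{bootstrap}
  Let $\sigma(T)\subset\D$.  Suppose that $\theta_l\ge0$ and that for all
  integers $l\ge0$, all $w\in\T$ and all $v\in H$,
  \begin{equation}
    \label{eq:disk}
    \|Tv\|^2-\|v\|^2\le\theta_l\big(2^{-l}\|v\|^2+2^l\|(T-w)v\|^2\big).
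  \end{equation}
  Then $K(T)\le2+C_0K(T)^2\sum_l\theta_l$.
\end{lemma}

The proof splits a vector into dyadic pieces and applies \eqref{eq:disk}
to each piece at its own scale.  This is modeled on the IMS localization
formula \cite[Chapter~3]{CFKS}.  The pieces are defined through orthogonal
Laurent polynomials, with respect to which multiplication by $w$ is block
tridiagonal, as in~\cite{CMV}.

\begin{proof}
  Write $K=K(T)$.  Let $f$ be a $p\times p$ matrix polynomial with
  $\|f\|_\infty\le1/2$, and let $x,y\in H\otimes\C^p$ be unit vectors.  Put
  \begin{equation*}
    W(w)=\begin{pmatrix}I&f(w)^*\\f(w)&I\end{pmatrix},\qquad
    \xi=\begin{pmatrix}x\\y\end{pmatrix}\in H\otimes\C^{2p}.
  \end{equation*}
  Then $\frac12\le W\le\frac32$.  Let $\cL$ be the space
  $L^2(\T;H\otimes\C^{2p})$ with the inner product
  $\int\langle Wg,h\rangle\,dm$ and norm $\|\cdot\|_W$.  Here $W$ acts on
  $\C^{2p}$ and $T$ acts on $H$.  Multiplication by $w$ is a unitary
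  operator $Z$ on $\cL$.  The function $V(w)=R(w)\xi$ satisfies
  $(Z-T)V=\xi$, and by \eqref{eq:poisson},
  \begin{equation}
    \label{eq:energy}
    \|V\|_W^2-\|TV\|_W^2=\int\langle(P_T\otimes W)\xi,\xi\rangle\,dm
    =2+2\Re\langle f(T)x,y\rangle.
  \end{equation}

  Let $\Pi_n$ be the orthogonal projection of $\cL$ onto the trigonometric
  polynomials of degree at most $n$.  Put $Q_0=\Pi_0$ and
  $Q_n=\Pi_n-\Pi_{n-1}$.  These projections act trivially on the factor
  $H$, so they commute with $T$.  Since $Z$ and $Z^*$ raise the degree by
  at most one, $Q_jZQ_k=0$ for $|j-k|>1$.  We prove in
  Lemma~\ref{mass} below that
  \begin{equation}
    \label{eq:mass}
    \|\Pi_nV\|_W^2\le C(n+1)K^2.
  \end{equation}

  For integers $l,n\ge0$ put
  \begin{equation*}
    \psi_l(n)=\cos\Big(\frac\pi2\log_2\frac{n+1}{2^l}\Big)
    \quad\text{if }2^{l-1}\le n+1\le2^{l+1},
  \end{equation*}
  and $\psi_l(n)=0$ otherwise.  Then $\sum_l\psi_l(n)^2=1$,
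  $|\psi_l(n+1)-\psi_l(n)|\le C2^{-l}$, and $\psi_l(0)=0$ for $l\ge1$.  Let
  $\Psi_l=\sum_n\psi_l(n)Q_n$ and $V_l=\Psi_lV$.  The commutator
  \begin{equation*}
    [Z,\Psi_l]=\sum_{|j-k|=1}(\psi_l(k)-\psi_l(j))\,Q_jZQ_k
  \end{equation*}
  has norm at most $C2^{-l}$ and equals $[Z,\Psi_l]\Pi_{2^{l+1}}$.  Also,
  \begin{equation*}
    (Z-T)V_l=\psi_l(0)\xi+[Z,\Psi_l]V.
  \end{equation*}
  Hence \eqref{eq:mass} gives $\|V_l\|_W^2\le C2^lK^2$ and
  $\|(Z-T)V_l\|_W^2\le C2^{-l}K^2$.

  Apply \eqref{eq:disk} to the $2p$ components of $W(w)^{1/2}V_l(w)$, add,
  and integrate over $w$.  The result is
  $\|TV_l\|_W^2-\|V_l\|_W^2\le C\theta_lK^2$.  Since $\sum_l\Psi_l^2=I$ and
  $\Psi_l$ commutes with $T$, summing over $l$ and using \eqref{eq:energy}
  gives
  \begin{equation*}
    -2\Re\langle f(T)x,y\rangle\le2+CK^2\sum_l\theta_l.
  \end{equation*}
  The supremum of the left side over $f$, $x$ and $y$ is $K$.
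\end{proof}

\begin{lemma}
  \label{mass}
  Inequality \eqref{eq:mass} holds.
\end{lemma}

\begin{proof}
  Pairing $V$ with trigonometric polynomials $g$ of degree at most $n$,
  and using $\|g\|_{L^2}^2\le2\|g\|_W^2$, we get
  \begin{equation*}
    \|\Pi_nV\|_W^2\le2\sum_{|j|\le n}\|\widehat{WV}(j)\|^2.
  \end{equation*}
  Since $V=\sum_{k\ge0}w^{-k-1}T^k\xi$, we have
  $\widehat{WV}(j)=h_j(T)\xi$ for the matrix polynomial
  $h_j(z)=\sum_{k\ge0}\widehat W(j+k+1)z^k$.  By the definition of $K$, it
  suffices to show that the column $(h_j)_{|j|\le n}$ has supremum norm at
  most $C\sqrt{n+1}$.

  Let $S_jf$ be the Taylor polynomial of $f$ of degree $j$.  On $\T$, the
  function $z^{j+1}h_j(z)=\sum_{i>j}\widehat W(i)z^i$ equals
  \begin{equation*}
    \begin{pmatrix}0&0\\f-S_jf&0\end{pmatrix}\quad(j\ge0),\qquad
    \begin{pmatrix}I&(S_{-j-1}f)^*\\f&I\end{pmatrix}\quad(j<0).
  \end{equation*}
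  So we need the estimate
  \begin{equation*}
    \sum_{j=0}^n\big(\|S_jf(z)e\|^2+\|S_jf(z)^*e\|^2\big)\le C(n+1)\|e\|^2,
    \qquad z\in\T,\ e\in\C^p.
  \end{equation*}
  It follows from Parseval's identity on the circle
  $|\zeta|^2=1-1/(n+2)$, applied to
  \begin{equation*}
    \sum_{j\ge0}S_jf(z)e\,\zeta^j=\frac{f(z\zeta)e}{1-\zeta},\qquad
    \sum_{j\ge0}S_jf(z)^*e\,\zeta^j=\frac{f(z\overline\zeta)^*e}{1-\zeta}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contraction}]
  Let $0<r<1$.  Following Rota~\cite{Rota}, give $H$ the equivalent
  Hilbert norm $(\sum_{n\ge0}r^{2n}\|T^nv\|^2)^{1/2}$.  This does not
  increase the norm of any operator commuting with $T$, so \eqref{eq:ext}
  is preserved.  From now on we use the new norm, in which $\|T\|\le1/r$.

  For $0\le\rho<1$ the operator $\rho T$ also satisfies \eqref{eq:ext}, by
  the maximum principle for $z\mapsto(\lambda-zT)^{-1}$ on $\overline\D$.
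  Apply Lemma~\ref{quadratic} with $F=\overline\D$ and $\zeta=\nu=w$.  The
  resulting $\theta$ and $t_0$ do not depend on $r$ or $\rho$.  Since
  $\theta(s)/s\ge1$ and
  \begin{equation*}
    \|\rho Tv\|^2-\|v\|^2=
    2\Re\big(\overline w\langle(\rho T-w)v,v\rangle\big)+\|(\rho T-w)v\|^2,
  \end{equation*}
  the operator $\rho T$ satisfies \eqref{eq:disk} with
  $\theta_l=2\theta(2^{-l})$ whenever $2^{-l}\le t_0$.  It also satisfies
  \eqref{eq:disk} with $\theta_l=2^l(r^{-2}-1)$ for every $l$.  Let
  $\theta_l$ be the smallest of the available values.  By dominated
  convergence, $\sum_l\theta_l\to0$ as $r\to1$.  Fix $r$ so that
  $9C_0\sum_l\theta_l<1$.

  Lemma~\ref{bootstrap} now shows that $K(\rho T)\ne3$ for all
  $\rho\in[0,1)$.  By \eqref{eq:poisson}, $K(\rho T)$ is a continuous
  function of $\rho$, and it equals $1$ at $\rho=0$.  Therefore
  $K(\rho T)<3$ for all $\rho<1$.  Letting $\rho\to1$ for each fixed
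  polynomial gives $K(T)\le3$, and Paulsen's theorem applies.
\end{proof}

\section{Examples and comments}
\label{sec-examples}

The three examples below prove the three parts of Theorem~\ref{sharp}.
In each, $T=\bigoplus_nT_n$, where $T_n$ is a normal operator considered
in an equivalent Hilbert norm $\|\cdot\|_n$, and $\kappa\in(0,1]$ is a
small parameter.  The constants do not depend on $n$ or $\kappa$.  The
resolvent bounds we obtain are uniform in $n$, so they locate $\sigma(T)$
and, by the Cauchy formula, show that $T$ is bounded.

Weighted shifts with slowly varying weights are a standard source of
examples for resolvent conditions; see~\cite{CCEL,CTY}.  In the first
example a jump is added to the weight, in order to handle an arbitrary
$\eps$.

\begin{example}[Proof of Theorem~\ref{sharp}(a)]
  We may assume that $\eps\le1$.  The numbers $c_k=\sqrt{\eps(2^{-k})}$,
  $k\ge0$, are nonincreasing, and $\sum c_k=\infty$.  Define a set $S$ of
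  indices by letting $0\in S$ and letting the successor of $j\in S$ be the
  least $k>j$ with $2^kc_k\ge\frac32\,2^jc_j$.  It exists because
  $\sum c_k=\infty$.  The terms skipped between $j$ and its successor add
  up to at most $\frac32c_j$.  Hence $\sum_{k\in S}c_k=\infty$.

  For $j\in\Z$ put $\phi_k(j)=\max(1-2^{-k}|j|,0)$ and
  \begin{equation*}
    u_n(j)=1+\one_{\{j\le0\}}+\kappa\sum_{k\in S,\,k\le n}c_k\phi_k(j).
  \end{equation*}
  Let $(T_nv)(j)=v(j-1)$, with the norm $\|v\|_n^2=\sum_ju_n(j)|v(j)|^2$.
  Then $\|T_n^{2^n}\|^2\ge u_n(0)/u_n(-2^n)=u_n(0)/2\to\infty$, so $T$ is
  not power bounded.  Since $wT_n$ is unitarily equivalent to $T_n$ for
  $w\in\T$, we need only estimate the resolvent at points $\lambda\ge0$.

  Let $\lambda=1+D$ with $D>0$, and put $y=(T_n-1)v$.  We have
  \begin{equation*}
    \|T_nv\|_n^2-\|v\|_n^2=-|v(0)|^2+\kappa\sum_{k\in S,\,k\le n}c_kX_k,
  \end{equation*}
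  where
  \begin{equation*}
    X_k=2^{-k}\sum_{-2^k\le j<0}|v(j)|^2-2^{-k}\sum_{0\le j<2^k}|v(j)|^2.
  \end{equation*}
  Because $|v(j)-v(0)|\le|j|^{1/2}\|y\|_n$, there are two bounds:
  \begin{equation*}
    X_k\le2^{k/2+2}|v(0)|\,\|y\|_n+2^{k+1}\|y\|_n^2,\qquad
    X_k\le2^{-k}\|v\|_n^2.
  \end{equation*}
  Use the first for those $k\in S$ with $2^kc_k\le1/D$.  Summing over
  these, $\sum2^kc_k\le3/D$ and
  $\sum2^{k/2}c_k\le\sum\min(2^{k/2},2^{-k/2}/D)\le CD^{-1/2}$.  Use the
  second for the remaining $k\in S$.  If $l$ is the least of them, then
  $2^{-l}<c_lD\le D$, and so
  $\sum_{k\ge l}2^{-k}c_k\le2c_l^2D\le2\eps(D)D$.  For small $\kappa$ we
  conclude that
  \begin{equation*}
    \|T_nv\|_n^2-\|v\|_n^2\le D^{-1}\|y\|_n^2+\tfrac12\eps(D)D\|v\|_n^2.
  \end{equation*}
  Consequently,
  \begin{align*}
    \|(T_n-\lambda)v\|_n^2
    &=D^2\|v\|_n^2+(1+D)\|y\|_n^2-D\big(\|T_nv\|_n^2-\|v\|_n^2\big)\\
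    &\ge\big(1-\tfrac12\eps(D)\big)D^2\|v\|_n^2
    \ge(1+\eps(D))^{-2}D^2\|v\|_n^2,
  \end{align*}
  which is \eqref{eq:ext}.

  Now let $\lambda=1-D\in[0,1)$.  From
  $(T_n-\lambda)^{-1}=\sum_{i\ge0}\lambda^iT_n^{-i-1}$ and the
  Cauchy--Schwarz inequality,
  \begin{equation*}
    \|(T_n-\lambda)^{-1}v\|_n^2\le
    D^{-2}\sum_j|v(j)|^2\sum_{i\ge0}D\lambda^iu_n(j-i-1).
  \end{equation*}
  The function $\phi_k$ has sum $2^k$ and Lipschitz constant $2^{-k}$.
  Therefore
  \begin{equation*}
    \sum_{i\ge0}D\lambda^i\phi_k(j-i-1)\le\phi_k(j)+\min(2^kD,\,2^{-k}/D).
  \end{equation*}
  Summing over $k$, we see that the inner sum above is at most
  $u_n(j)+C\le C'u_n(j)$.  This proves \eqref{eq:int}.
\end{example}

In the remaining examples $T_n$ is multiplication by $x$ on a subset of
the line, and $\|\cdot\|$ is the unperturbed $L^2$ norm.  For real $a,b$
we use the identity
\begin{equation}
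  \label{eq:line}
  \|(T_n-a-ib)v\|_n^2=
  \|(T_n-a)v\|_n^2+b^2\|v\|_n^2-2b\Im\langle T_nv,v\rangle_n.
\end{equation}
It has long been known that on irregular sets the resolvent estimate with
constant $1$ does not imply normality; see~\cite{StampfliHyp,Putnam}.  The
next example shows how little irregularity is needed.

\begin{example}[Proof of Theorem~\ref{sharp}(b)]
  Let $E$ be the middle-thirds Cantor set and $\mu$ the Cantor measure.
  Let $P_k$ be the orthogonal projection of $L^2(\mu)$ onto the functions
  that are constant on each of the $2^k$ intervals of generation $k$.  Put
  $\omega_k=\omega(3^{-k})$, so that $\sum\omega_k=\infty$, and
  \begin{equation*}
    \|v\|_n^2=\|v\|^2+\kappa\sum_{k=0}^n\omega_k\|P_kv\|^2.
  \end{equation*}
  Let $f_n$ equal $1$ on the left third and $-1$ on the right third of
  each interval of generation $n$.  It extends to a locally constant
  function near $E$.  We have $\|f_n\|_n=1$ and $f_n(T_n)f_n=1$, whence
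  \begin{equation}
    \label{eq:rademacher}
    \|f_n(T_n)\|^2\ge1+\kappa\sum_{k=0}^n\omega_k\to\infty.
  \end{equation}
  Once we know that $\sigma(T)\subset E$, it follows that $T$ is not
  similar to a normal operator.

  \emph{Estimates for $T_n$.}  Let $a\in\R$ and $s=3^{-l}$.  An interval of
  length $3^{-j}$ has measure at most $C2^{-j}$, so
  $\int(|x-a|+s)^{-2}\,d\mu\le C2^{-l}s^{-2}$.  By the Cauchy--Schwarz
  inequality, if $|\phi(x)|\le(|x-a|+s)^{-1}$ on $E$, then
  \begin{equation}
    \label{eq:local}
    \|P_k(\phi v)\|\le C2^{(k-l)/2}s^{-1}\|v\|,\qquad 0\le k\le l.
  \end{equation}

  Let $r=\dist(\lambda,E)>0$ and $\phi(x)=(x-\lambda)^{-1}$.  Choose $l$
  with $3^{-l-1}<r\le3^{-l}$ if $r\le1$, and $l=-1$ otherwise.  For
  $k\le l$, \eqref{eq:local} with $a=\Re\lambda$ gives
  $\|P_k(\phi v)\|\le C2^{(k-l)/2}r^{-1}\|v\|$.  For $k>l$, the function
  $\phi|E$ oscillates by at most $3^{-k}r^{-2}$ on each interval of
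  generation $k$, so
  $\|P_k(\phi v)\|\le r^{-1}\|P_kv\|+3^{-k}r^{-2}\|v\|$.  Summing the
  squares, we find an absolute constant $c\in(0,1]$ such that
  \begin{equation}
    \label{eq:lrg}
    \|(T_n-\lambda)^{-1}\|\le\frac1{c\,\dist(\lambda,E)},\qquad
    \lambda\notin E.
  \end{equation}

  Next let $a\in\R$, $s=3^{-l}$ and $y=(x-a)v$.  For $k\le l$, write
  $v=(x-a+is)^{-1}(y+isv)$ and apply \eqref{eq:local} to get
  \begin{equation*}
    |\Im\langle P_k(xv),v\rangle|=|\Im\langle y,P_kv\rangle|
    \le C2^{(k-l)/2}\|y\|\big(\|v\|+s^{-1}\|y\|\big).
  \end{equation*}
  For $k>l$ we have $|\Im\langle P_k(xv),v\rangle|\le3^{-k}\|v\|^2$,
  because $x$ is within $3^{-k}$ of a real step function commuting with
  $P_k$.  Now $\omega_k\le3^{(l-k)/4}\omega_l$ for $k\le l$,
  $\omega_k\le\omega_l$ for $k>l$, and $3^{1/4}<2^{1/2}$.  Hence
  \begin{equation}
    \label{eq:im}
    |\Im\langle T_nv,v\rangle_n|\le
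    C\kappa\,\omega(s)\big(s\|v\|_n^2+s^{-1}\|y\|_n^2\big).
  \end{equation}

  \emph{The curve.}  Put $\eta=c/8$.  Take a smooth function $g_0$ with
  range $[-1,1]$ and support in $[\frac12-\eta,\frac12+\eta]$.  On each gap
  $(e,e+\ell)$ of $E$ set
  \begin{equation*}
    g(x)=\ell\,\omega(\ell)\,g_0((x-e)/\ell),
  \end{equation*}
  and set $g=0$ elsewhere on $\R$.  Since $\omega(t)/t$ is nonincreasing,
  $g'$ has modulus of continuity $C\omega$ on each gap.  As $g$ vanishes
  near the ends of each gap and $\omega(0+)=0$, it follows that
  $g\in C^1(\R)$, that $g'=0$ on $E$, and that $g'$ has modulus of
  continuity $O(\omega)$ on $\R$.  Complete the graph of $g$ over $[-1,2]$
  by a smooth arc to a Jordan curve $\Gamma\supset E$ of class
  $C^{1,\omega}$.

  We claim that $\|(T_n-\lambda)v\|_n\ge\dist(\lambda,\Gamma)\|v\|_n$ for
  $\lambda$ near $\Gamma$.  Outside the rectangle $[-1,2]\times[-1,1]$ this
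  follows from \eqref{eq:lrg} when $\dist(\lambda,\Gamma)\le c$.  So let
  $\lambda=a+ib$ lie in the rectangle, and put $\delta=\dist(a,E)$.  If
  $g(a)\ne0$, then $a$ lies in a gap of length $\ell\le4\delta$, within
  $\eta\ell$ of a zero of $g$.  Thus in all cases
  \begin{equation}
    \label{eq:dist1}
    \dist(\lambda,\Gamma)^2\le b^2+\tfrac14c^2\delta^2.
  \end{equation}
  Together with \eqref{eq:lrg}, this settles the case $b=0$.

  If $b\ne0$, let $s=3^{-l}$ be the largest number of this form with
  $100s\le|b|\omega(s)$.  Then $l\ge1$, and $|b|\omega(s)\le300s$ by
  maximality.  For small $\kappa$, \eqref{eq:line}, \eqref{eq:im} and
  \eqref{eq:lrg} give
  \begin{equation*}
    \|(T_n-\lambda)v\|_n^2\ge
    \big(b^2+\tfrac12c^2\delta^2-\tfrac14c^2s^2\big)\|v\|_n^2.
  \end{equation*}
  If $\delta>s$, the claim follows from \eqref{eq:dist1}.  If $\delta\le s$,
  there is a gap of length $s$ all of whose points are within $4s$ of $a$.
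  On this gap $g$ takes both values $\pm h$, where $h=s\omega(s)\le|b|$.
  Since $|b|h\ge100s^2$,
  \begin{equation*}
    \dist(\lambda,\Gamma)^2\le16s^2+(|b|-h)^2\le b^2-84s^2,
  \end{equation*}
  and the claim follows again.
\end{example}

The last example rests on the Hilbert matrix, in the spirit of the
constructions with conditional bases in~\cite{McCarthySchwartz}.

\begin{example}[Proof of Theorem~\ref{sharp}(c)]
  After an affine change of variable, the exterior of $\Omega$ coincides
  in $B(0,4)$ with the sector $\Sigma=\{0<\arg\lambda<\gamma\}$, where
  $\gamma<\pi$.  We construct $T$, not similar to a normal operator, such
  that
  \begin{align}
    \|(T-\lambda)^{-1}\|&\le C/\dist(\lambda,[0,1]),&&\lambda\notin[0,1],
    \label{eq:corner1}\\
    \|(T-\lambda)^{-1}\|&\le1/\Im\lambda,&&\arg\lambda=\gamma/2.
    \label{eq:corner2}
  \end{align}
  This suffices.  Indeed, every disk in $\Sigma$ is contained in a disk
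  tangent to both sides, so \eqref{eq:corner2} and the triangle inequality
  give $\|(T-\lambda)^{-1}\|\le1/\dist(\lambda,\partial\Sigma)$ throughout
  $\Sigma$.  This is the exterior estimate for $|\lambda|<2$.  For
  $|\lambda|\ge2$ near $\partial\Omega$ it follows from \eqref{eq:corner1},
  as does \eqref{eq:int}.

  For $1\le j\le n$ put $I_j=[2^{-j},2^{1-j}]$ and $e_j=2^{j/2}\one_{I_j}$.
  For $v\in L^2(2^{-n},1)$ let $\widehat v\in\C^n$ have entries
  $\widehat v_j=\langle v,e_j\rangle$.  Let $G$ be the $n\times n$ matrix
  with entries
  \begin{equation*}
    G_{ij}=(1+|i-j|)^{-1}=\int_0^1t^{|i-j|}\,dt.
  \end{equation*}
  It is positive semidefinite, and $\|G\xi\|_2\le C\|\xi\|_1$.  By
  Hilbert's inequality, $|\langle G\xi,\xi'\rangle|\le\pi\|\xi\|_2\|\xi'\|_2$
  if the support of $\xi$ lies to the left of that of $\xi'$.  Let $P_+$ be
  the orthogonal projection of $L^2(\R)$ onto $H^2$ of the upper
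  half-plane, and put
  \begin{equation*}
    \|v\|_n^2=\|v\|^2+\sum_j\|P_+(v\one_{I_j})\|^2
    +\kappa\langle G\widehat v,\widehat v\rangle.
  \end{equation*}
  The middle term is at most $\|v\|^2$.  If $v_t=e^{-itx}\sum_je_j$, then
  $\widehat v_t\to0$ as $t\to\infty$, so $\limsup\|v_t\|_n^2\le2n$.  On the
  other hand, $\|e^{itT_n}v_t\|_n^2\ge\kappa\sum_{i,j}G_{ij}\ge
  C^{-1}\kappa\,n\log n$.  Thus the group $e^{itT}$, $t\in\R$, is
  unbounded.  By \eqref{eq:corner1} the spectrum of $T$ is real, so $T$ is
  not similar to a normal operator.

  To prove the estimates, let $\lambda\ne0$ and $y=(x-\lambda)v$.  Let
  $L$ be the set of $j$ with $2^{-j}\le|\lambda|/4$, and $L'$ the set of
  the at most three $j$ with $|\lambda|/4<2^{-j}<2|\lambda|$.  For $j\in L$
  we have $|\widehat v_j+\widehat y_j/\lambda|\le C2^{-j}|\lambda|^{-2}\|y\|$.
  For $j\notin L\cup L'$ we have $|\widehat v_j|\le C2^j\|y\|$.  Hence
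  \begin{equation}
    \label{eq:split}
    \widehat v=-\lambda^{-1}\one_L\widehat y+\xi,\qquad
    \|\xi\|_1\le C|\lambda|^{-1}\|y\|+\sum_{j\in L'}|\widehat v_j|.
  \end{equation}
  If $r=\dist(\lambda,[0,1])>0$, then $|\lambda|\ge r$ and
  $\|v\|\le\|y\|/r$, so
  $\langle G\xi,\xi\rangle\le\|\xi\|_1^2\le Cr^{-2}\|y\|^2$.  Hilbert's
  inequality gives
  \begin{equation*}
    \langle G\one_L\widehat y,\one_L\widehat y\rangle\le
    \langle G\widehat y,\widehat y\rangle+2\pi\|y\|^2.
  \end{equation*}
  Therefore $\|v\|_n\le C\|y\|_n/r$, which proves \eqref{eq:corner1}.

  Finally, take $\lambda=a>0$ in \eqref{eq:split}.  The commutator
  $[P_+,x]$ has the constant kernel $-i/(2\pi)$, so
  \begin{equation*}
    \Im\langle T_nv,v\rangle_n=-\frac1{4\pi}\sum_j2^{-j}|\widehat v_j|^2
    +\kappa\Im\langle G\widehat y,\widehat v\rangle.
  \end{equation*}
  Since $\langle G\one_L\widehat y,\one_L\widehat y\rangle$ is real,
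  \eqref{eq:split} and the two bounds for $G$ give
  \begin{equation*}
    \Im\langle G\widehat y,\widehat v\rangle\le
    Ca^{-1}\|y\|^2+C\|y\|\sum_{j\in L'}|\widehat v_j|.
  \end{equation*}
  As $2^{-j}>a/4$ for $j\in L'$, completing the square yields
  $\Im\langle T_nv,v\rangle_n\le C\kappa\,a^{-1}\|y\|^2$.  If
  $2C\kappa\tan(\gamma/2)\le1$, then \eqref{eq:line} with
  $b=a\tan(\gamma/2)$ gives \eqref{eq:corner2}.
\end{example}

The divergence of $\sum\omega_k$ enters Example~2 only through
\eqref{eq:rademacher}.  With $\omega(t)=t^{1/4}$, the same construction
gives a curve of class $C^{1+1/4}$ and an operator that satisfies the
estimate with constant $1$ on both sides, while $\|f_n(T)\|>1$.  This
operator is not normal, although by Theorem~\ref{main} it is similar to a
normal operator.  So on such curves similarity is the most one can
conclude, even under Stampfli's original hypothesis.

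Two questions are left open here.  We have not determined whether
Theorem~\ref{sharp}(b) remains true without the monotonicity of
$t^{-1/4}\omega(t)$.  Also, Theorem~\ref{contraction} is proved for the
disk only.  It would be of interest to know whether \eqref{eq:ext} makes
the closure of every Dini-smooth domain a complete $K$-spectral set.

\begin{thebibliography}{99}

\bibitem{ADT} D.~Aussel, A.~Daniilidis and L.~Thibault, \emph{Subsmooth
    sets: functional characterizations and related concepts}, Trans. Amer.
  Math. Soc. \textbf{357} (2005), 1275--1301.

\bibitem{BelloYakubovich} G.~Bello and D.~Yakubovich, \emph{Resolvent
    estimates for a function of a linear operator}, arXiv:2508.03585.

\bibitem{BenamaraNikolski} N.-E.~Benamara and N.~Nikolski, \emph{Resolvent
    tests for similarity to a normal operator}, Proc. London Math. Soc.
  \textbf{78} (1999), 585--626.

\bibitem{CMV} M.~J.~Cantero, L.~Moral and L.~Vel\'azquez,
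  \emph{Five-diagonal matrices and zeros of orthogonal polynomials on the
    unit circle}, Linear Algebra Appl. \textbf{362} (2003), 29--56.

\bibitem{CTY} N.~Chalmoukis, G.~Tsikalas and D.~Yakubovich,
  \emph{Operators with small Kreiss constants}, arXiv:2512.10025.

\bibitem{CCEL} G.~Cohen, C.~Cuny, T.~Eisner and M.~Lin, \emph{Resolvent
    conditions and growth of powers of operators}, J. Math. Anal. Appl.
  \textbf{487} (2020), 124035.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon,
  \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{Donoghue} W.~F.~Donoghue, \emph{On a problem of Nieminen}, Inst.
  Hautes \'Etudes Sci. Publ. Math. \textbf{16} (1963), 31--33.

\bibitem{DEYtests} M.~A.~Dritschel, D.~Est\'evez and D.~Yakubovich,
  \emph{Tests for complete $K$-spectral sets}, J. Funct. Anal.
  \textbf{273} (2017), 984--1019.

\bibitem{DEY} M.~A.~Dritschel, D.~Est\'evez and D.~Yakubovich,
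  \emph{Resolvent criteria for similarity to a normal operator with
    spectrum on a curve}, arXiv:1704.08135.

\bibitem{Dynkin} E.~M.~Dynkin, \emph{An operator calculus based on the
    Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI \textbf{30} (1972),
  33--39.

\bibitem{Gamelin} T.~W.~Gamelin, \emph{Uniform algebras}, Prentice-Hall,
  1969.

\bibitem{Markus} A.~S.~Markus, \emph{Certain criteria for the completeness
    of a system of root vectors of a linear operator in a Banach space},
  Mat. Sb. \textbf{70} (1966), 526--561.

\bibitem{McCarthySchwartz} C.~A.~McCarthy and J.~Schwartz, \emph{On the
    norm of a finite Boolean algebra of projections, and applications to
    theorems of Kreiss and Morton}, Comm. Pure Appl. Math. \textbf{18}
  (1965), 191--201.

\bibitem{Naboko} S.~N.~Naboko, \emph{Conditions for similarity to unitary
    and self-adjoint operators}, Funct. Anal. Appl. \textbf{18} (1984),
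  13--22.

\bibitem{NNV} F.~Nacry, V.~A.~T.~Nguyen and J.~Venel, \emph{Metric
    subregularity and $\omega(\cdot)$-normal regularity properties}, J.
  Optim. Theory Appl. \textbf{203} (2024), 1439--1470.

\bibitem{Nieminen} T.~Nieminen, \emph{A condition for the self-adjointness
    of a linear operator}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{316}
  (1962).

\bibitem{NikolskiTreil} N.~Nikolski and S.~Treil, \emph{Linear resolvent
    growth of rank one perturbation of a unitary operator does not imply
    its similarity to a normal operator}, J. Anal. Math. \textbf{87}
  (2002), 415--431.

\bibitem{Paulsen} V.~Paulsen, \emph{Completely bounded maps and operator
    algebras}, Cambridge University Press, 2002.

\bibitem{PutinarSandberg} M.~Putinar and S.~Sandberg, \emph{A skew normal
    dilation on the numerical range of an operator}, Math. Ann.
  \textbf{331} (2005), 345--357.

\bibitem{PutinarTsikalas} M.~Putinar and G.~Tsikalas, \emph{A general
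    framework for universal bounds on the analytic functional calculus},
  arXiv:2611.01503.

\bibitem{Putnam} C.~R.~Putnam, \emph{Operators satisfying a $G_1$
    condition}, Pacific J. Math. \textbf{84} (1979), no.~2.

\bibitem{Rota} G.-C.~Rota, \emph{On models for linear operators}, Comm.
  Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem{StampfliHyp} J.~G.~Stampfli, \emph{Hyponormal operators and
    spectral density}, Trans. Amer. Math. Soc. \textbf{117} (1965),
  469--476.

\bibitem{Stampfli} J.~G.~Stampfli, \emph{A local spectral theory for
    operators}, J. Funct. Anal. \textbf{4} (1969), 1--10.

\bibitem{Stampfli3} J.~G.~Stampfli, \emph{A local spectral theory for
    operators. III: Resolvents, spectral sets and similarity}, Trans. Amer.
  Math. Soc. \textbf{168} (1972), 133--151.

\bibitem{VC80} J.~A.~Van~Casteren, \emph{A problem of Sz.-Nagy}, Acta Sci.
  Math. (Szeged) \textbf{42} (1980), 189--194.

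\bibitem{VC83} J.~A.~Van~Casteren, \emph{Operators similar to unitary or
    selfadjoint ones}, Pacific J. Math. \textbf{104} (1983), 241--255.

\end{thebibliography}

\end{document}
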